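# A short proof of the classification of isotropic triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann, Lorand and Weinstein classified the indecomposable triples of isotropic subspaces of a symplectic space over a perfect field of characteristic not 2. We give a short proof by linear algebra. A lifting argument shows that the three flags of a self-dual indecomposable configuration are pairwise transverse. This replaces the classification of representations of the quiver $\tilde E_6$, and the discrete and continuous families can then be treated together. The field need not be perfect.

## 1. The theorem

Throughout, $K$ is a field of characteristic not 2, and vector spaces are finite-dimensional.

A *sextuple* $X$ is a vector space $V$ with subspaces $I_i\subseteq C_i$ for $i\in\mathbb Z/3$. Morphisms are linear maps preserving the six subspaces. The *dual* $X^*$ is $V^*$ with the annihilators $C_i^\circ\subseteq I_i^\circ$.

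For $\varepsilon=\pm1$, a *compatible $\varepsilon$-form* on $X$ is a nondegenerate $\varepsilon$-symmetric bilinear form $\beta$ with $C_i=I_i^\perp$ for all $i$. Equivalently, $\beta$ is $\varepsilon$-symmetric and $v\mapsto\beta(v,\cdot)$ is an isomorphism $X\to X^*$. An *isotropic triple* is a sextuple with a compatible symplectic form ($\varepsilon=-1$). Direct sums of triples are orthogonal. The *symplectification* $H(Y)$ of a sextuple $Y$ is $Y\oplus Y^*$ with the form
$$\Omega\big((y,\xi),(y',\xi')\big)=\xi(y')-\xi'(y).$$

### The models

Two linear maps $f:U\to W$ and $g:W\to U$ define a sextuple $X(f,g)$ on $V=U\oplus W\oplus U$:
$$
\begin{aligned}
I_1&=U\oplus0\oplus0, & C_1&=U\oplus W\oplus0,\\
I_2&=0\oplus0\oplus U, & C_2&=0\oplus W\oplus U,\\
I_3&=\{(u,fu,u):u\in U\},\quad & C_3&=I_3+\{(gw,w,0):w\in W\}.
\end{aligned}
$$
We write $t$ for both $1-gf$ on $U$ and $1-fg$ on $W$. It commutes with $f$ and $g$.

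Let $q\in K[z]$ be monic and irreducible, with $q=z$ or $q\in K[z^2]$, and let $m\ge1$. Put
$$R=K[z]/(q^m),\qquad n=\dim R,\qquad \bar r(z)=r(-z),\qquad \eta=\tfrac12+z\in R^\times .$$
The *models* are the following sextuples $X(f,g)$.

| model | $q$ | $t$ | $U$ | $W$ | $f$ | $g$ | $\dim V$ |
|---|---|---|---|---|---|---|---|
| $A(m)$ | $z$ | $\bar\eta/\eta$ | $zR$ | $R$ | inclusion | $1-t$ | $3n-2$ |
| $B(m)$ | $z$ | $\bar\eta/\eta$ | $R$ | $zR$ | $1-t$ | inclusion | $3n-1$ |
| $S(q,m)$ | any | $-\bar\eta/\eta$ | $R$ | $R$ | identity | $1-t$ | $3n$ |

Here $1-t=2z/\eta$ in the first two rows, and $1-t=1/\eta$ in the third. In every row $\bar t=t^{-1}$. Also $R=K[t]$, because $\eta=(1\pm t)^{-1}$.

**Theorem.**

1. *An indecomposable isotropic triple either has an indecomposable underlying sextuple (the non-split case), or is isomorphic to $H(Y)$ for an indecomposable sextuple $Y$ with no compatible symplectic form (the split case). Each such $H(Y)$ is indecomposable, and $H(Y)\cong H(Y')$ if and only if $Y'\cong Y$ or $Y'\cong Y^*$.*

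2. *Up to isomorphism, the self-dual indecomposable sextuples are exactly the models. The models are pairwise non-isomorphic and have endomorphism ring $R$. Among all indecomposable sextuples, $A(m)$ and $B(m)$ are determined by their dimension vectors.*

3. *The compatible $\varepsilon$-forms on a model correspond bijectively to the units $a\in R$ with*
$$\bar a=-\varepsilon(-1)^{\dim V}a. \tag{1}$$
*The form $\beta_a$ corresponding to $a$ is given explicitly in §4 and depends linearly on $a$.*

4. *Let $F=K[z]/(q)$, and let $F_+$ be the fixed field of its involution. Two compatible $\varepsilon$-forms $\beta_a,\beta_{a'}$ are related by an automorphism of the model if and only if the image of $a'/a$ in $F$ is $\rho\bar\rho$ for some $\rho\in F^\times$. When such forms exist, their isomorphism classes are parametrized by $F_+^\times/\{\rho\bar\rho:\rho\in F^\times\}$.*

### Previous work and what is new

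For perfect $K$, this is the main theorem (the "Resumé") of Herrmann, Lorand and Weinstein [HLW]. Section 6 matches the two statements item by item. I know of no other earlier proof.

Their proof starts from the classification of representations of $\tilde E_6$ [DF, DR]. It constructs forms on the discrete families by a recursion on matrices. It treats the continuous families separately, using von Neumann frames and generalized Jordan forms; the latter require perfectness.

The new step here is Lemma 1. With it, all four of these tools can be dropped, and all compatible forms come from the two equations (3) below. As in [HLW], the split triples are parametrized by indecomposable sextuples. The classical list of those appears only in a closing remark, to name them.

Several ingredients are known. Part 1 and the use of square roots are due to Quebbemann, Scharlau and Schulte [QSS] and Sergeichuk [S]; a proof is included. The parameter $\eta$ is that of [HLW]. The passage between the forms $b$ and $c$ in §4 is Wall's correspondence between bilinear forms and isometries [W]. Describing invariant forms on a cyclic module by a linear functional is classical; compare [M, QSS].

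We use only the following standard facts.

- The rational canonical form of an operator.
- Fitting's lemma and the Krull–Schmidt theorem. In particular, an endomorphism of an indecomposable object is invertible or nilpotent, and a sum of non-invertible ones is non-invertible.
- If $\nu$ is nilpotent, then $1+\nu$ has a square root that is a polynomial in $\nu$. Indeed, the binomial series has coefficients in $\mathbb Z[\frac12]$.

## 2. Transversality

Call a sextuple *transverse* if $V=I_i\oplus C_j$ for all $i\ne j$.

**Lemma 1.** *Let $X$ be indecomposable, with $\sum_i(\dim I_i+\dim C_i)=3\dim V$. Suppose that $I_i\cap C_j\ne0$ for some $i\neq j$. Then $X$ is not self-dual, and $\dim V=\sum_i\dim I_i$.*

*Proof.* Renumber so that $I_1\cap C_2\neq0$. Any quotient of $V$ is a sextuple, with the images of the six subspaces. Starting from $X_0=X$, form successive quotients $X_{s+1}=X_s/L_s$, where $L_s$ is a line in one of the three subspaces $I_j\cap C_{j+1}$ of $X_s$. The process stops, after $N\ge1$ steps, at a sextuple $Z=X_N$ in which $I_j\cap C_{j+1}=0$ for all $j$.

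*Every morphism $\varphi:Z\to X_{s+1}$ lifts to a morphism $Z\to X_s$.* By cyclic symmetry, assume $L_s\subseteq I_1\cap C_2$. Any linear lift preserves $I_1$, $C_1$ and $C_2$, because in $X_s$ these contain $L_s$. Only $I_2$ and $I_3\subseteq C_3$ remain. Since $I_2\cap C_3=0$ in $Z$, some basis of $Z$ contains bases of these three subspaces. For each basis vector $e$, lift $\varphi(e)$ into the smallest of $I_2,I_3,C_3$ to which $e$ belongs, or arbitrarily if it belongs to none. This gives the required morphism.

Lifting the identity of $Z$ repeatedly shows that the projection $X\to Z$ splits. Its kernel is nonzero and $X$ is indecomposable. Hence $Z=0$ and $N=\dim V$.

Each step lowers $\sum_i(\dim I_i+\dim C_i)$ by the number of the six subspaces that contain $L_s$. This number is at least three, and the total decrease is $3N$. Therefore:

$(*)$ Each $L_s$ lies in $I_j,C_j,C_{j+1}$ for one $j$, and in none of the other three subspaces.

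In particular, $\sum_i\dim I_i=N=\dim V$.

Next, $I_i\cap C_{i-1}=0$ in $X$ for every $i$. Otherwise, take a nonzero vector in this intersection. Its last nonzero image spans some $L_s$, which then lies in $I_i\cap C_{i-1}$, contrary to $(*)$.

On the other hand, $(*)$ shows that $I_{j+1}=C_{j+2}=0$ in the one-dimensional quotient $X_{N-1}$, for some $j$. Thus $C_{j+2}^\circ\cap I_{j+1}^\circ\ne0$ in $V^*$. This is the subspace $I_{j+2}\cap C_{j+1}$ of $X^*$. Hence $X^*\not\cong X$. ∎

**Corollary 2.** *An indecomposable sextuple is transverse if it is self-dual, or if it has the dimension vector of $A(m)$ or $B(m)$.*

*Proof.* In both cases $\dim I_i+\dim C_i=\dim V$, and in the second case $\dim V\ne\sum_i\dim I_i$. So Lemma 1 gives $I_i\cap C_j=0$ for all $i\ne j$. In the first case the same holds in $X^*$, which says that $I_i+C_j=V$. In the second case this equality follows by counting dimensions. ∎

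## 3. Reduction to two linear maps

A morphism of pairs $(f,g)\to(f',g')$ consists of maps $U\to U'$ and $W\to W'$ that intertwine $f,g$ with $f',g'$.

**Lemma 3.** *Up to isomorphism, the transverse sextuples are the $X(f,g)$ with $t$ invertible. Morphisms $X(f,g)\to X(f',g')$ are exactly the morphisms of pairs, acting diagonally.*

*Proof.* Let $X$ be transverse, and put $W=C_1\cap C_2$. From $V=I_1\oplus C_2=C_1\oplus I_2$ we get
$$C_1=I_1\oplus W,\qquad C_2=W\oplus I_2,\qquad V=I_1\oplus W\oplus I_2 .$$
The space $U=I_3$ is complementary to both $C_2$ and $C_1$, so it projects isomorphically onto both $I_1$ and $I_2$. With these identifications, $I_3=\{(u,fu,u)\}$ for some $f$.

In the same way, $C_1\cap C_3$ is a complement to $I_1$ in $C_1$, and to $I_3$ in $C_3$. The first property gives $C_1\cap C_3=\{(gw,w,0)\}$ for some $g$. The second gives $X=X(f,g)$.

In any $X(f,g)$, the spaces $I_i$ and $C_j$ have complementary dimensions. We have $I_2\cap C_3=\{(0,0,u):tu=0\}$, and the other five intersections with $i\neq j$ vanish. So transversality means that $1-gf$, or equivalently $1-fg$, is invertible.

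A morphism preserves $I_1$, $C_1\cap C_2$ and $I_2$, so it is a diagonal map $(\alpha,\gamma,\alpha')$. It preserves $I_3$ exactly when $\alpha'=\alpha$ and $\gamma f=f'\alpha$. It preserves $C_1\cap C_3$ exactly when $\alpha g=g'\gamma$. ∎

**Lemma 4.** *The compatible $\varepsilon$-forms on $X(f,g)$ are exactly the forms*
$$\beta\big((x,w,y),(x',w',y')\big)=b(x,y')+\varepsilon b(x',y)-c(w,w'), \tag{2}$$
*where $b$ and $c$ are nondegenerate bilinear forms on $U$ and $W$, the form $c$ is $\varepsilon$-symmetric, and*
$$b(gw,u)=c(w,fu),\qquad b(tu,u')=-\varepsilon b(u',u). \tag{3}$$
*In that case $\operatorname{rank}f=\operatorname{rank}g$, and $t$ preserves both $b$ and $c$.*

*Proof.* Since $\dim I_i+\dim C_i=\dim V$, a nondegenerate $\varepsilon$-symmetric form is compatible exactly when $\beta(C_i,I_i)=0$ for all $i$. For $i=1,2$, this says that $\beta$ has the shape (2). Such a form is nondegenerate exactly when $b$ and $c$ are.

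Orthogonality of $(gw,w,0)$ to $I_3$ is the first equation of (3). Given that equation, isotropy of $I_3$ reads
$$0=b(u,u')+\varepsilon b(u',u)-b(gfu,u'),$$
which is the second.

The first equation makes $f$ and $g$ adjoint, so they have equal rank. Applying the second twice gives $b(tu,tu')=b(u,u')$. Finally, the first equation and the $\varepsilon$-symmetry of $c$ give
$$
\begin{aligned}
b(tgw,gw')+\varepsilon b(gw',gw)&=c(tw,(1-t)w')+c((1-t)w,w')\\
&=c(w,w')-c(tw,tw').
\end{aligned}\tag{4}
$$
The left side vanishes by the second equation. ∎

## 4. Proof of parts 2–4

### Every self-dual indecomposable is a model

Let $X$ be indecomposable, with an isomorphism $\varphi:X\to X^*$. Since
$$2=\varphi^{-1}(\varphi+\varphi^*)+\varphi^{-1}(\varphi-\varphi^*),$$
one of $\varphi\pm\varphi^*$ is an isomorphism. So $X$ has a compatible form.

By Corollary 2 and Lemma 3, $X=X(f,g)$ for an indecomposable pair $(f,g)$. Define $T$ on $U\oplus W$ by $T(u,w)=(gw,fu)$. Then $T^2=1-t$ is an endomorphism of the pair, so $T$ is invertible or nilpotent.

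**Suppose $T$ is invertible.** Identify $U$ with $W$ by $f$. Put $\eta=g^{-1}=(1-t)^{-1}$ and $z=\eta-\frac12$. The operator $z$ is indecomposable, so $W\cong K[z]/(q^m)$ with $q$ monic and irreducible.

Since $t$ preserves $c$, the adjoint of $\eta$ is $(1-t^{-1})^{-1}=1-\eta$. Thus the adjoint of $z$ is $-z$. Hence $q(-z)^m$ annihilates $W$, and so $q(-z)=\pm q(z)$ as polynomials. Therefore $q$ is even or $q=z$, and $X\cong S(q,m)$.

**Suppose $T^l=0\ne T^{l-1}$.** Choose $e$ in $U$ or in $W$ with $T^{l-1}e\ne0$. Choose a functional $\lambda$, vanishing on $U$ or on $W$, with $\lambda(T^{l-1}e)=1$. The matrix $(\lambda(T^{i+j}e))_{0\le i,j<l}$ is anti-triangular and invertible. Therefore
$$U\oplus W=\langle e,Te,\dots,T^{l-1}e\rangle\ \oplus\ \bigcap_{i}\ker(\lambda T^i).$$
This is a decomposition of pairs, so the second summand is zero. We call such a pair a *string of length $l$*.

Now $l-1=\operatorname{rank}T=\operatorname{rank}f+\operatorname{rank}g$ is even by Lemma 4. Write $l=2m-1$. Whichever of $U,W$ contains $e$ has basis $(1-t)^je$ for $0\le j<m$, so we identify it with $R=K[t]/((1-t)^m)$. The map $T$ identifies the other space with $(1-t)R$. Put
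$$\eta=\frac1{1+t},\qquad z=\eta-\frac12=\frac{1-t}{2(1+t)} .$$
Then $R=K[z]/(z^m)$ and $t=\bar\eta/\eta$. So $X\cong A(m)$ if $e\in W$, and $X\cong B(m)$ if $e\in U$.

### The rest of part 2

By Corollary 2, any indecomposable with the dimension vector of $A(m)$ or $B(m)$ is some $X(f,g)$ with $\dim U\ne\dim W$. Its pair is therefore a string of odd length, and the preceding paragraph identifies it with that model.

An endomorphism of a model commutes with $t$. Since $R=K[t]$, it acts on $R$ as multiplication by some $r\in R$. It acts on the other space by restriction. Conversely, every $r$ gives an endomorphism. So the endomorphism ring is the local ring $R$, and the model is indecomposable.

The number $\dim V$ determines the row of the table, and also $m$ in the first two rows. In the third row, $q^m$ is the minimal polynomial of $(fg)^{-1}-\frac12$. So the models are pairwise non-isomorphic. They are self-dual by part 3, proved next, since $a=1$ satisfies (1) for one choice of $\varepsilon$.

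### Part 3

Let $\tau(r)$ be the coefficient of $z^{n-1}$ when $r\in R$ is written in the basis $1,z,\dots,z^{n-1}$. Then $\tau(\bar r)=(-1)^{n-1}\tau(r)$. The pairing $\tau(xy)$ is nondegenerate, because its Gram matrix is anti-triangular with ones on the antidiagonal. Put
$$h_a(x,y)=\tau(ax\bar y),\qquad\text{so that}\qquad h_a(y,x)=(-1)^{n-1}h_{\bar a}(x,y).$$
The form $h_a$ is $t$-invariant, and it is nondegenerate exactly when $a$ is a unit.

Conversely, let $h$ be a $t$-invariant bilinear form on $R$. Since $R=K[t]$ and $\bar t=t^{-1}$, we have $h(x,y)=h(x\bar y,1)$. So $h=h_a$ for a unique $a$. Invariance also makes $\ker(1-t)$ orthogonal to $(1-t)R$ on both sides.

**The models $A(m)$ and $S(q,m)$.** Here $W=R$, and $g$ is onto $U=(1-t)R$. By Lemma 4 we must take
$$c=h_a,\qquad b(gw,u)=c(w,u),$$
with $a$ a unit. The form $c$ is $\varepsilon$-symmetric exactly when $\bar a=\varepsilon(-1)^{n-1}a$. This is (1), since $\dim V\equiv n\pmod 2$.

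For such $a$, the form $b$ is well defined by the orthogonality just noted. It is nondegenerate, since $b(\cdot,u)=0$ forces $u=0$. It satisfies the second equation of (3) by (4), because $g$ is onto.

**The model $B(m)$.** Here $U=R$, and $f$ is onto $W=(1-t)R$. By Lemma 4 we must take
$$b=h_{a\eta},\qquad c(w,fu)=b(w,u),$$
with $a$ a unit. Since $\eta t=\bar\eta$, the second equation of (3) reads $a\bar\eta=\varepsilon(-1)^n\bar a\bar\eta$. This is (1), since $\dim V\equiv n-1\pmod2$.

For such $a$, the form $c$ is well defined and nondegenerate for the same reasons as before. It is $\varepsilon$-symmetric because
$$c(fu,fu')=b((1-t)u,u')=b(u,u')+\varepsilon b(u',u).$$

In both cases, let $\beta_a$ be the form (2) built from this $b$ and $c$. Lemma 4 now gives part 3.

### Part 4

Since $h_a(rx,ry)=h_{ar\bar r}(x,y)$, the automorphism $r\in R^\times$ pulls $\beta_a$ back to $\beta_{ar\bar r}$. So the stated condition is necessary.

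Conversely, suppose the image of $a'/a$ in $F$ is $\rho\bar\rho$. Lift $\rho$ to $r\in R^\times$. Then $a'/a=r\bar r(1+\nu)$ with $\nu$ nilpotent, and $\bar\nu=\nu$ by (1). The square root $\sigma$ of $1+\nu$ is a polynomial in $\nu$, so $\bar\sigma=\sigma$. Hence $a'=a\,(r\sigma)\overline{(r\sigma)}$.

Finally, every element of $F_+^\times$ occurs as the image of some $a'/a$: if $r$ lifts it, so does the fixed unit $(r+\bar r)/2$. ∎

## 5. Proof of part 1

Let $(X,\omega)$ be an isotropic triple. We make two observations.

(i) Let $\iota:X'\to X$ be the inclusion of a direct summand of the sextuple. If the restricted form $\iota^*\omega\iota:X'\to X'^*$ is an isomorphism, then $X'$ is an orthogonal summand. Indeed, $\iota(\iota^*\omega\iota)^{-1}\iota^*\omega$ is an idempotent endomorphism with image $X'$ and kernel $X'^\perp$.

(ii) A morphism between indecomposable sextuples that has a left inverse is an isomorphism.

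Suppose the triple is indecomposable, but $X=\bigoplus_j X_j$ with at least two indecomposable summands. Let $\omega_{ij}:X_j\to X_i^*$ be the components of $\omega$. By (i), no $\omega_{jj}$ is an isomorphism. One term of the sum
$$1_{X_1}=\sum_j(\omega^{-1})_{1j}\,\omega_{j1}$$
is invertible. By (ii), some $\omega_{j1}$ is an isomorphism, and necessarily $j\ne1$.

Put $Y=X_j$, and identify $X_1$ with $Y^*$ by $\omega_{j1}$. On $Y\oplus Y^*$ we then have
$$\omega(v,v')=\Omega((1+\nu)v,v'),\qquad \nu(y,\xi)=(-\omega_{11}\xi,\ \omega_{jj}y).$$
The endomorphism $\nu$ is self-adjoint for $\Omega$, because both forms are skew. Its square is block diagonal, with non-invertible blocks by (ii). So $\nu$ is nilpotent.

Thus $\sigma=\sqrt{1+\nu}$ is a self-adjoint automorphism of $Y\oplus Y^*$, and $\omega(v,v')=\Omega(\sigma v,\sigma v')$. By (i), $X=Y\oplus Y^*$, and $\sigma$ is an isomorphism $(X,\omega)\to H(Y)$.

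Now let $Y$ be any indecomposable sextuple. If $H(Y)$ decomposes, one orthogonal summand is isomorphic to $Y$ by Krull–Schmidt, so $Y$ has a compatible symplectic form. Conversely, let $\omega_0$ be such a form. Its graph is a direct summand of $Y\oplus Y^*$ on which $\Omega$ restricts to $2\omega_0$. So $H(Y)$ decomposes by (i).

Finally, $(y,\xi)\mapsto(\xi,-y)$ is an isomorphism $H(Y)\to H(Y^*)$. By Krull–Schmidt, $H(Y)$ determines the unordered pair $\{Y,Y^*\}$. This completes the proof of the theorem. ∎

## 6. Comparison with the statement in [HLW]

Item numbers and the cases (a)–(e) refer to the Resumé in the arXiv version of [HLW].

**Item 1** is part 1. The Resumé says that $Y$ is not self-dual. The exact condition, which the body of [HLW] also uses, is that $Y$ has no compatible symplectic form.

**Item 2** is part 2. The models $A(k+1)$ and $B(k+1)$ have $(\dim V,\dim I_i)=(3k+1,k)$ and $(3k+2,k+1)$. They are therefore the sextuples $A(3k+1,0)$ and $A(3k+2,0)$ of cases (a) and (b).

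The map $(x,w,y)\mapsto(-\eta x,w,-y)$ carries $S(q,m)$ to the sextuple $\mathcal S_\eta$ of [HLW], with $k=n$. In it,
$$I_3=\{(-\eta x,x,-x)\},\qquad C_3=I_3+\{(x,-x,0)\}.$$
Case (c) is $q=z$. Case (d) is $K=\mathbb R$ and $q=z^2+d^2$ with $d>0$. Case (e) is $q\in K[z^2]$.

**Item 3** follows from (1). If $q=z$, no unit satisfies $\bar a=-a$. So the compatible forms are all symplectic when $\dim V$ is even, and all symmetric when it is odd. Symplectic forms thus exist exactly for $k$ odd in (a), and for $k$ even in (b) and (c).

If $q\ne z$, then $\dim V$ is even. The unit $a=1$ gives a symplectic form and the unit $a=z$ gives a symmetric one. We recover the corollary to the Resumé: *an indecomposable sextuple has a compatible symplectic form if and only if it is self-dual and even-dimensional.*

**Items 4 and 5** follow from part 4. For $q=z$ the group is $K^\times/K^{\times2}$. In case (d) it is $\mathbb R^\times/\mathbb R_{>0}$. In these cases every class is represented by a scalar multiple of one form.

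In case (e), write $\rho=\rho_++\rho_-$ with $\bar\rho_\pm=\pm\rho_\pm$. Then $\rho\bar\rho=\rho_+^2-\rho_-^2$, which is the criterion in [HLW]. There $F$ is regarded as a field of endomorphisms, and for perfect $K$ this can be done as follows. By Hensel's lemma, $q$ has a unique root in $R$ congruent to $z$ modulo $q$. By uniqueness the involution negates this root, so $F$ embeds in $R$ compatibly with the involutions. Since $t$ preserves $\beta_a$, the involution on $R$ is the adjoint for $\beta_a$, as in [HLW].

**Item 6** follows from part 3. When compatible symplectic forms exist, they are the $\beta_a$ with $a=a_0+a_2z^2+\cdots$ a unit. They depend linearly on exactly $\lceil n/2\rceil$ parameters. This is $(k+1)/2$ in (a), $k/2+1$ in (b), and $k/2$ in (c)–(e). The counts $k$, $k+1$ and $k/2+1$ in the Resumé are therefore upper bounds rather than exact values.

**Remark (naming the split triples).** To index the split triples by the classical list [DF, DR], one needs the action of duality on that list. We quote two facts from it.

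- An indecomposable sextuple is determined by its dimension vector, unless $\dim V=3k$, $\dim C_i=2k$ and $\dim I_i=k$ for all $i$.
- For each $k$, exactly six indecomposables with these dimensions are not transverse. There is one for each ordered pair $i\ne j$, characterized by $I_i\cap C_j\ne0$.

For sextuples determined by their dimension vector, the dual is read off from that vector. On the six non-transverse sextuples, duality exchanges $(i,j)$ and $(j,i)$, because $\dim(C_i^\circ\cap I_j^\circ)=\dim(C_i\cap I_j)$.

The remaining indecomposables are transverse. By §4, they are the two strings of length $2k$, and the $\mathcal S_\eta$ with $\eta=(1-t)^{-1}$ indecomposable and without eigenvalue $0$ or $1$. Write $Y=X(f,g)$ and $Y^*\cong X(f',g')$, and apply Lemma 4 to $H(Y)$. Both summands are isotropic, so $b$ pairs $U$ perfectly with $U'$, and $c$ pairs $W$ perfectly with $W'$. Hence $\operatorname{rank}f'=\operatorname{rank}g$, and $t'$ is the inverse transpose of $t$. So duality exchanges the two strings, and $\mathcal S_\eta^*\cong\mathcal S_{1-\eta^*}$.

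## References

[DF] P. Donovan and M. R. Freislich, *The representation theory of finite graphs and associated algebras*, Carleton Mathematical Lecture Notes 5, 1973.

[DR] V. Dlab and C. M. Ringel, *Indecomposable representations of graphs and algebras*, Mem. Amer. Math. Soc. 6 (1976), no. 173.

[HLW] C. Herrmann, J. Lorand and A. Weinstein, *(Co)isotropic triples and poset representations*, Rend. Sem. Mat. Univ. Padova 146 (2021), 57–162; arXiv:1906.04882.

[M] J. Milnor, *On isometries of inner product spaces*, Invent. Math. 8 (1969), 83–97.

[QSS] H.-G. Quebbemann, W. Scharlau and M. Schulte, *Quadratic and Hermitian forms in additive and abelian categories*, J. Algebra 59 (1979), 264–289.

[S] V. V. Sergeichuk, *Classification problems for systems of forms and linear mappings*, Math. USSR-Izv. 31 (1988), 481–501; arXiv:0801.0823.

[W] G. E. Wall, *On the conjugacy classes in the unitary, symplectic and orthogonal groups*, J. Austral. Math. Soc. 3 (1963), 1–62.
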